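\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bbP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\of}{\operatorname f}
\newcommand{\True}{\mathrm{True}}
\newcommand{\False}{\mathrm{False}}
\newcommand{\eps}{\varepsilon}

\title{And/Or trees: The typical complexity of a random Boolean function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary tree labelled at random with the connectives $\land,\lor$ and with
literals on $k$ variables computes a random Boolean function. We determine the
formula complexity of this function. For every tree with $\exp(o(\log^2k))$
leaves, the expected complexity is asymptotic to $\sum_v\exp(-|v|^2/4k)$, where
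$v$ ranges over the leaves and $|v|$ is the depth of $v$. A simple trimming
procedure produces a formula of this size, and the scale $\log^2k$ in the
hypothesis cannot be enlarged.

The result extends to random infinite trees. For the Catalan model of Lefmann
and Savick\'y, the mean complexity is asymptotic to $k$, the complexity divided
by $k$ has an explicit limit law, and a typical function of complexity $L$ has
probability $k^{-(1+o(1))L}$. For Ford's alpha model, the mean complexity is
asymptotic to an explicit constant times $k^{1/(2\alpha)}$.
\end{abstract}

\section{Introduction}

Almost all Boolean functions of $k$ variables need formulas of size
$\Omega(2^k/\log k)$. This observation of Riordan and Shannon~\cite{RS}, known
as the Shannon effect, is about a function whose truth table is drawn at random.
In the theory of random and/or trees, developed by Woods~\cite{Woods} and by
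Lefmann and Savick\'y~\cite{LS}, one draws the \emph{formula} at random instead.
Two questions run through the subject (see Gardy's survey~\cite{Gardy}). What is
the complexity $L(f)$ of the resulting function $f$, that is, the least number
of leaves in a formula for $f$? And how is the probability of $f$ related to
$L(f)$?

The reference model is the Catalan one. Label a uniformly random binary tree and
let its size tend to infinity. The law of the function converges to a limit
$\bbP_k^{\rm uni}$, which satisfies
\begin{equation}\label{eq:old}
\exp(-c_1L(f)\log k)\le\bbP_k^{\rm uni}(f)\le\exp(-c_2L(f)/k^2)
\end{equation}
for non-constant $f$. This is due to Lefmann and Savick\'y~\cite{LS}, with an
improvement of the upper bound by Chauvin, Flajolet, Gardy and
Gittenberger~\cite{CFGG}. For a \emph{fixed} function $f$, Kozik~\cite{Kozik}
proved that
\begin{equation}\label{eq:kozik}
\bbP_k^{\rm uni}(f)=\Theta(k^{-L(f)-1})\qquad\text{as }k\to\infty.
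\end{equation}
Balanced trees~\cite{FGG} and binary search trees~\cite{CGM} behave differently:
for fixed $k$, they compute a constant in the limit. Broutin and
Mailler~\cite{BM} explained this contrast through the local limit of the trees.
They also extended~\eqref{eq:kozik} to a large class of shapes, including Ford's
alpha trees for all $\alpha>0$.

These results do not identify the complexity of the function that is actually
drawn. By~\eqref{eq:kozik}, the functions of bounded complexity have total
probability $O(1/k)$. Genitrini, Gittenberger and Mailler~\cite{GGM} showed that
the Catalan model has no Shannon effect, and the tail estimate
behind~\eqref{eq:old} gives $L(f)=O(k^2)$ in
probability~\cite[Proposition~4.4]{BM}. To our knowledge, even the order of
magnitude of the typical complexity had not been determined.

We find its exact asymptotics, for the Catalan model and for every binary tree
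$t$ of moderate growth. The answer is
\[
\E L(f)\sim\sum_{v\text{ leaf of }t}\exp\Big(-\frac{|v|^2}{4k}\Big).
\]
The upper bound comes from a variant of the trimming procedure of~\cite{BM}. The
main work is the lower bound, which has to exclude \emph{every} smaller formula,
including those that bear no resemblance to the random one. We show that, with a
little advice, one can read off from the function almost all the information in
the labels that survive the trimming. The entropy of $f$ is then too large for
smaller formulas to account for it. The same argument shows that the exponent
$L(f)$ in~\eqref{eq:kozik} remains correct, to first order, for typical
functions.

\section{Framework and main results}

\subsection{Random labellings and trimming}

All trees are rooted and \textbf{binary}: each node has zero or two children. We
write $|u|$ for the depth of a node $u$, $\|t\|$ for the number of leaves of
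$t$, and $t^h$ for the tree formed by the nodes of depth at most $h$. The
\textbf{random labelling} $\hat t$ gives each internal node a uniform connective
in $\{\land,\lor\}$ and each leaf a uniform literal in
$\{x_1,\bar x_1,\dots,x_k,\bar x_k\}$, all independently. It computes a function
$\of[\hat t]$. The \textbf{complexity} $L(f)$ is the least number of leaves of a
labelled tree computing $f$, with $L(\True)=L(\False)=0$. Logarithms are
natural, and $H$ and $I$ denote Shannon entropy and mutual information. Set
\[
w(d)=e^{-d^2/(4k)},\qquad V_k(t)=\sum_{v\text{ leaf of }t}w(|v|).
\]

A set of literals is \textbf{consistent} if it contains no literal together with
its negation. In a finite labelled tree $\tau$, the \textbf{constraint} of a
leaf is its label if its parent is labelled $\land$, and the negation of its
label otherwise. A \textbf{cluster} is a maximal connected set of internal nodes
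with the same connective, and a leaf is \emph{attached} to the cluster of its
parent. For a leaf $v$, let $\Gamma(v)$ be the set of leaves attached to the
clusters that meet the path from the root to $v$. The leaf $v$ \textbf{survives}
if the constraints of the leaves of $\Gamma(v)$ form a consistent set. Let
$N(\tau)$ be the number of surviving leaves, with $N(\tau)=1$ if $\tau$ is a
single leaf.

This is the trimming procedure of~\cite{BM}, which descends from those
of~\cite{LS,CFGG}, applied after each cluster has been contracted to one node.
The other leaves can be discarded, so that $L(\of[\tau])\le N(\tau)$
(Lemma~\ref{lem:trim}).

\subsection{Finite trees: a universal formula}

\begin{thm}\label{thm:main}
Let $(t_k)$ be finite binary trees with $\log\|t_k\|=o(\log^2k)$, and let
$f=\of[\hat t_k]$. Then, as $k\to\infty$,
\[
\E L(f)\;\sim\;\E N(\hat t_k)\;\sim\;\frac{H(f)}{\log k}\;\sim\;V_k(t_k).
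\]
\end{thm}

In particular $\E|N(\hat t_k)-L(f)|=o(\E L(f))$, so trimming asymptotically
solves the minimisation problem for random formulas. If the height of $t_k$ is
$o(\sqrt k)$, then $V_k(t_k)\sim\|t_k\|$. As $L(f)\le\|t_k\|$, we obtain the
following.

\begin{cor}\label{cor:short}
If moreover $t_k$ has height $o(\sqrt k)$, then $L(f)/\|t_k\|\to1$ in
probability.
\end{cor}

This covers balanced trees of height $o(\log^2k)$. It also covers random binary
search trees with $\exp(o(\log^2k))$ leaves, whose height is logarithmic in
their size~\cite{Devroye}.

The scale $\log^2k$ is the right one. Lindenstrauss and Talagrand~\cite{LT}
proved that the balanced tree of height $d$ computes a constant with probability
tending to one when $\log k=o(\sqrt d)$. If $d/\log^2k\to\infty$, however
slowly, and $d=o(\sqrt k)$, then $\E L(f)=o(2^d)$ while $V_k\sim2^d$. So the
conclusion of Theorem~\ref{thm:main} fails there.

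\subsection{Random infinite trees: complexity and probability}

Let $i_h(t)$ be the number of internal nodes of $t$ at depth $h$. Call $t$
\textbf{thin} if $2^{-h}i_h(t)\to0$. For a thin tree, $\of[\hat t]$ is well
defined, and its law is the limit of the laws induced by any finite trees that
converge locally to $t$ (Lemma~\ref{lem:thin}).

\begin{thm}\label{thm:random}
Let $T$ be a random, almost surely thin tree, possibly depending on $k$, such
that $\log\E[\|T^{3k}\|^2]=o(\log^2k)$. Let $\bbP_k$ be the law of
$f=\of[\hat T]$. Then
\[
\E L(f)\sim\E V_k(T)\qquad\text{and}\qquad
\E\bigg|\frac{-\log\bbP_k(f)}{\log k}-L(f)\bigg|=o(\E L(f)).
\]
\end{thm}

For the Catalan model we obtain the whole limit distribution.

\begin{thm}\label{thm:catalan}
Let $f$ have law $\bbP^{\rm uni}_k$, and let $\xi_1,\dots,\xi_4$ be independent
standard Gaussian variables. As $k\to\infty$, we have $\E L(f)\sim k$,
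$H(f)\sim k\log k$, and
\[
\frac{L(f)}k\ \longrightarrow\ M:=\frac14\log\bigg[
\Big(1+\frac{\xi_3^2+\xi_4^2}{\xi_1^2}\Big)
\Big(1+\frac{\xi_3^2+\xi_4^2}{\xi_2^2}\Big)\bigg]
\qquad\text{in distribution}.
\]
Moreover, $-\log\bbP_k^{\rm uni}(f)/(L(f)\log k)\to1$ in probability.
\end{thm}

Ford's alpha trees~\cite{Ford} are grown from the tree $T_2^\alpha$ with two
leaves. Given $T_j^\alpha$, choose a node $u$ with weight $\alpha$ for internal
nodes and $1-\alpha$ for leaves. Then insert just above $u$ a new node whose
children, in random order, are $u$ and a new leaf. For $\alpha\in(0,1]$, the
trees $T_j^\alpha$ converge locally in distribution to an infinite tree
$T^\alpha$~\cite{Stef}. The case $\alpha=1/2$ is the Catalan model.

\begin{thm}\label{thm:ford}
For every $\alpha\in(0,1]$, Theorem~\ref{thm:random} applies to $T^\alpha$, and
\[
\E L(\of[\hat T^\alpha])\sim
\frac{2^{1/\alpha-1}\,\Gamma(\frac1\alpha)\,\Gamma(\frac1{2\alpha})}
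{\Gamma(\frac2\alpha-1)}\;k^{1/(2\alpha)}.
\]
\end{thm}

\subsection{Discussion}

The probability of a fixed function is governed by a neighbourhood of the root,
and has the same order for all $\alpha>0$~\cite{BM}. The typical complexity is
governed by the volume of the tree at distance of order $\sqrt k$. It
distinguishes all the alpha models from one another.

Broutin and Mailler~\cite[Section~2.4]{BM} ask when a tree with infinitely many
ends defines a Boolean function. For binary trees, the proof of
Lemma~\ref{lem:thin} shows that evaluation from a finite depth succeeds almost
surely if and only if the tree is thin, whatever the value of $k$.

Our lower bound rests on counting, so it does not exhibit an explicit hard
function. We do not treat nodes of higher arity, or limit laws for
$\alpha\ne1/2$.

\medskip\noindent\textbf{Plan of the paper.}
Section~\ref{sec:upper} bounds the size of certificates and analyses the
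trimming. Section~\ref{sec:lower} contains the entropy argument and proves
Theorem~\ref{thm:main}. Section~\ref{sec:random} passes to random infinite
trees, and Section~\ref{sec:examples} treats the alpha and Catalan models.

\section{Certificates and the trimming procedure}\label{sec:upper}

Fix $n=n(k)\ge k$ with $\log n=o(\log^2k)$. From now on $k$ is large, and
\emph{all asymptotic estimates are uniform over trees with at most $n$ leaves}.
Set
\[
D=\lfloor\sqrt k\log k\rfloor,\qquad K=\exp(16\sqrt{\log n})=k^{o(1)}.
\]
We shall often use that
\begin{equation}\label{eq:w}
n\,w(D)=o(1),\qquad
w(d')\sim w(d)\ \text{ uniformly for }0\le d,d'\le3D,\ |d-d'|\le k^{2/5}.
\end{equation}
A tree with at most $n$ leaves has a leaf of depth at most $\log_2n$, so
$V_k(t)\ge1-o(1)$. Additive errors $o(1)$ are therefore harmless.

\subsection{Small certificates}

Consider a finite tree with random connectives. A \textbf{certificate} is a set
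of leaves such that setting them to $\True$ makes the root $\True$, whatever the
values of the other leaves. Mark each leaf independently with probability
$q\in[0,1)$. Let $X$ be the least size of a certificate with no marked leaf, or
$\infty$ if there is none. If $X_1,X_2$ are the corresponding variables for the
two subtrees of the root, then $X$ equals $X_1+X_2$ or $\min(X_1,X_2)$, each
with probability $1/2$.

For balanced trees and $q=0$, this is Pemantle's min-plus recursion, solved by
Auffinger and Cable~\cite{AC}. We borrow their idea of comparison with an
explicit tail, and apply it to all shapes at once.

\begin{lem}\label{lem:cert}
For every tree with at most $n$ leaves and every $q\in[0,1)$, we have
$\bbP(X=\infty)=q$ and $\E[X^2;X<\infty]\le K$.
\end{lem}

\begin{proof}
The first claim follows by induction from $\frac12(2q-q^2)+\frac12q^2=q$. Let
$s=(\log n)^{-1/2}\le1/5$ and $A_\nu=e^{1/s}\nu^{4s}$. We show by induction
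that, for a tree with $\nu$ leaves and all $x>0$,
\begin{equation}\label{eq:tail}
\bbP(X>x)\le q+(1-q)\min\{1,\ s\log(1+A_\nu/x)\}.
\end{equation}
This is clear for $\nu=1$. Let the subtrees of the root have $\nu_1$ and $\nu_2$
leaves. Let $W_1,W_2$ be independent variables in $(0,\infty]$ whose tails are
the right-hand side of~\eqref{eq:tail} for $\nu_1$ and $\nu_2$. They
stochastically dominate $X_1,X_2$, so
\[
\bbP(X>x)\le\tfrac12\bbP(W_1>x)+\tfrac12\bbP(W_2>x)
+\tfrac12\bbP\big(\max(W_1,W_2)\le x<W_1+W_2\big).
\]
On $(0,\infty)$, the variable $W_i$ has density at most
$(1-q)sA_{\nu_i}/(y(y+A_{\nu_i}))$, which is at most $s/y$. Hence
\[
\bbP(W_2\le W_1\le x<W_1+W_2)
\le\frac{4(1-q)sA_{\nu_1}}{x(x+A_{\nu_1})}\int_{x/2}^x s\log\frac y{x-y}\,dy
=\frac{4(1-q)s^2A_{\nu_1}\log2}{x+A_{\nu_1}},
\]
and symmetrically. Put $\bar A=(A_{\nu_1}+A_{\nu_2})/2$. The functions
$\log(1+A/x)$ and $A/(x+A)$ are concave in $A$, so
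\[
\frac{\bbP(X>x)-q}{(1-q)s}
\le\log\Big(1+\frac{\bar A}x\Big)+\frac{\bar A}{x+\bar A}\log2^{4s}
\le\log\Big(1+\frac{2^{4s}\bar A}x\Big).
\]
The last step uses $\theta\log b\le\log(1-\theta+\theta b)$ for
$\theta\in[0,1]$. By concavity of $\nu^{4s}$ we have $2^{4s}\bar A\le A_\nu$,
and~\eqref{eq:tail} follows.

Let $x_0=A_n$. By~\eqref{eq:tail}, $\bbP(x_0<X<\infty)\le s$ for all trees with
at most $n$ leaves. Write $a=\E[X^2;X<\infty]$, $a_i=\E[X_i^2;X_i<\infty]$ and
$b_i=\E[X_i;X_i<\infty]$. Since $\min(X_1,X_2)^2\le X_1X_2$,
\[
a\le\tfrac12\big[(1-q)(a_1+a_2)+2b_1b_2\big]+\tfrac12\big[q(a_1+a_2)+b_1b_2\big]
=\tfrac12(a_1+a_2)+\tfrac32b_1b_2.
\]
By Cauchy--Schwarz, $b_i\le x_0+\sqrt{sa_i}$, so $b_1b_2\le2x_0^2+s(a_1+a_2)$.
With $c=x_0^2/s$, this gives
\[
a+c\le(1+3s)\,\frac{(a_1+c)+(a_2+c)}2.
\]
As $1+3s\le2^{5s}$ and $\nu^{5s}$ is concave, induction yields
$a+c\le(1+c)\nu^{5s}$. Finally $n^s=e^{1/s}$, so $a\le(2/s)e^{15/s}\le K$.
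\end{proof}

A leaf is \textbf{forced} if all its strict ancestors are labelled $\land$.
Forced leaves belong to every certificate. By Kraft's equality and by
Lemma~\ref{lem:cert} with $q=0$, their number $Z$ satisfies
\begin{equation}\label{eq:Z}
\E Z=\sum_v2^{-|v|}=1,\qquad\E Z^2\le K.
\end{equation}
The mean does not depend on the shape, and this is the source of the
universality in Theorem~\ref{thm:main}.

\subsection{The upper bound}

\begin{lem}\label{lem:trim}
Every finite labelled tree $\tau$ satisfies $L(\of[\tau])\le N(\tau)$.
\end{lem}

\begin{proof}
The clusters form a tree. Call a cluster dead if the constraints of the leaves
attached to it and to its ancestors are inconsistent. Replace each topmost dead
cluster, with everything below it, by $\False$ if its connective is $\land$ and
by $\True$ otherwise. The remaining literals are those of the surviving leaves.

Fix an input $x$, and let $C$ be a cluster with no dead strict ancestor. We
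claim that if $x$ satisfies all constraints attached to strict ancestors of $C$,
then the value at the top of $C$ is unchanged. Suppose first that $x$ violates a
constraint attached to $C$. Then this value is $\False$ for a $\land$-cluster
and $\True$ for a $\lor$-cluster, both before and after the replacement.
Otherwise $C$ is not dead, and the claim follows by induction from its child
clusters. Taking for $C$ the root cluster shows that the function is unchanged.
Eliminating the constants adds no leaf.
\end{proof}

Let $\pi(j)$ be the probability that $j$ independent uniform literals form a
consistent set. It is non-increasing in $j$.

\begin{lem}\label{lem:birthday}
Uniformly for $j\le3D$, we have $\pi(j)\sim w(j)$.
\end{lem}

\begin{proof}
Drawing the literals one at a time gives
$\pi(j)\ge\prod_{i<j}(1-\frac i{2k})\sim w(j)$. For the upper bound, partition
the $j$ positions according to equality of the literals. A partition into $j-r$
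parts is determined by a forest with $r$ edges, so there are at most
$(j^2/2)^r/r!$ of them. Hence
\[
\pi(j)\le\sum_{r\le j}\frac{(j^2/2)^r}{r!\,(2k)^r}\prod_{i<j-r}\Big(1-\frac ik\Big)
\le e^{-j(j-1)/(2k)}\sum_{r\ge0}\frac1{r!}\Big(\frac{j^2e^{j/k}}{4k}\Big)^r
\sim w(j).\qedhere
\]
\end{proof}

For a non-root node $y$ of $\hat t$, let $\tau_y$ be the labelled subtree rooted
at $y$ if the parent of $y$ is labelled $\land$. Otherwise let $\tau_y$ be the
dual of that subtree, with connectives exchanged and literals negated. Thus
$\tau_y$ is $\True$ exactly when the value at $y$ is neutral for the connective
of its parent. For nodes $y$ none of which is an ancestor of another, the
$\tau_y$ are independent and uniformly labelled. By the definition of clusters,
\begin{equation}\label{eq:Gamma}
\Gamma(v)=\{v\}\cup\bigcup_y\{\text{forced leaves of }\tau_y\},
\end{equation}
where $y$ ranges over the $|v|$ siblings of the nodes on the path from the root
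to $v$.

\begin{prop}\label{prop:upper}
Uniformly over the leaves $v$,
\[
\bbP(v\text{ survives})\le(1+o(1))\,w(|v|)+o(1/n).
\]
Consequently $\E N(\hat t)\le(1+o(1))V_k(t)$.
\end{prop}

\begin{proof}
Let $d=\min(|v|,D)$. By~\eqref{eq:Gamma}, $|\Gamma(v)|$ is at least a sum of $d$
independent non-negative variables satisfying~\eqref{eq:Z}. Each of them has
$\E e^{-\lambda Z}\le\exp(-\lambda+\lambda^2K/2)$ for $\lambda\ge0$. Therefore
\[
\bbP\big(|\Gamma(v)|\le d-k^{3/10}\big)\le\exp\Big(-\frac{k^{3/5}}{2DK}\Big)=o(1/n).
\]
Given the connectives, the constraints are independent uniform literals, so $v$
survives with probability $\pi(|\Gamma(v)|)$. Outside the event above, this is
at most $(1+o(1))w(d)$, by Lemma~\ref{lem:birthday} and~\eqref{eq:w}. Finally
$w(d)\le w(|v|)+w(D)$.
\end{proof}

\section{The entropy lower bound: proof of Theorem~\ref{thm:main}}\label{sec:lower}

We cut the leaves into small blocks and recover the blocks from $f$, one after
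another. To see a block, we fix a few variables so that all the subtrees around
it become neutral. The first step is to show that this can be done essentially
as often as Proposition~\ref{prop:upper} allows.

\subsection{Satisfying many trees at once}

A consistent set $\rho$ of literals \textbf{implies} a labelled tree if the tree
is $\True$ on every input satisfying all the literals of $\rho$.

\begin{prop}\label{prop:sat}
Let $\tau_1,\dots,\tau_r$ be independent random labellings of trees with at most
$n$ leaves each, where $r\le2D$. Let $J\subseteq\{1,\dots,r\}$ with
$|J|\le\log_2n$. With probability at least $(1-o(1))w(r)$, there are consistent
sets $\sigma\subseteq\rho$ with
\[
|\sigma|\le K\log^2k,\qquad|\rho|\le k^{2/3},
\]
such that $\rho$ implies every $\tau_i$, and $\sigma$ implies $\tau_i$ for every
$i\in J$.
\end{prop}

\begin{proof}
Let $Q=\lfloor k^{2/3}\rfloor$ and $q=Q/(2k)$. We first sample the connectives,
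together with independent marks of probability $q$ on the leaves. The literals
will be sampled afterwards.

Let $X_i$ and $Z_i$ be the variables $X$ and $Z$ of the $i$th tree. Let $Y_i$ be
the least size of a certificate all of whose \emph{non-forced} leaves are
unmarked. Then $X_i=Y_i$ if no forced leaf is marked, and $X_i=\infty$
otherwise. Given the connectives and the marks of the non-forced leaves, the
first case has probability $(1-q)^{Z_i}$. This is at least $1/4$ when
$Z_i\le1/q$. By Lemma~\ref{lem:cert},
\begin{equation}\label{eq:Y}
\E[Y_i^2;\,Y_i<\infty,\,Z_i\le1/q]\le4K.
\end{equation}
By the same lemma and~\eqref{eq:Z},
\[
q=\E\big[1-(1-q)^{Z_i}\big]+\E\big[(1-q)^{Z_i};Y_i=\infty\big]
\ge q-\tfrac12q^2K+\tfrac14\bbP(Y_i=\infty,\,Z_i\le1/q).
\]
Also $\bbP(Z_i>1/q)\le q^2K$. Hence
$\bbP(Y_i=\infty\text{ or }Z_i>1/q)\le3q^2K$. Let $\mathcal E$ be the event that
\[
\sum_iZ_i\le r+k^{3/10},\qquad\sum_iY_i^2\le Q,\qquad\sum_{i\in J}Y_i\le K\log^2k.
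\]
Chebyshev's and Markov's inequalities, with~\eqref{eq:Z} and~\eqref{eq:Y}, give
\[
\bbP(\mathcal E^c)\le3rq^2K+\frac{rK}{k^{3/5}}+\frac{4rK}Q+\frac{4|J|}{\log^2k}=o(1).
\]
Choose a certificate $S_i$ attaining $Y_i$, as a function of the connectives and
marks of the $i$th tree. Put $S_i=\varnothing$ if $Y_i=\infty$.

We now sample the literals. Give all forced leaves of all the trees independent
uniform labels, and let $\rho_0$ be the set of these labels. Then, for
$i=1,\dots,r$ in turn:
\begin{itemize}
\item Choose by a fixed rule a set $F_i$ of exactly $Q$ literals, which contains
the negations of the elements of $\rho_{i-1}$ whenever $|\rho_{i-1}|\le Q$.
\item Label the non-forced leaves of the $i$th tree independently, uniformly in
$F_i$ if the leaf is marked and uniformly outside $F_i$ if it is not.
\item Let $\rho_i$ be the union of $\rho_{i-1}$ and the set of labels of $S_i$.
\end{itemize}
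The marks of the $i$th tree are independent of the connectives and of everything
used before step $i$. Since $q=Q/(2k)$, all labels are independent and uniform
given the connectives. So the labelled trees have the required law.

Condition on connectives and marks in $\mathcal E$. All forced leaves lie in the
$S_i$, so every $\rho_i$ has size at most $\sum_jY_j\le Q$. The set $\rho_0$ is
consistent with probability $\pi(\sum_iZ_i)\ge(1-o(1))w(r)$. Suppose that
$\rho_{i-1}$ is consistent. The literals added at step $i$ lie outside $F_i$, so
$\rho_i$ is consistent unless two of them are negations of each other. This has
conditional probability at most $Y_i^2/(2k-Q)$, and these bounds sum to $o(1)$.
Thus $\rho=\rho_r$ is consistent with probability at least $(1-o(1))w(r)$. Take
for $\sigma$ the set of labels of $\bigcup_{i\in J}S_i$.
\end{proof}

\subsection{Cutting the leaves into blocks}

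Fix $\delta\in(0,1/4)$ and let $m=\lceil k^\delta\rceil$. Suppose that
$m\le\|t\|\le n$. Draw $t$ so that, at each node, the left subtree has no more
leaves than the right one. Every downward path then takes at most $\log_2n$ left
steps.

The contour walk of $t$ visits each leaf once, from left to right, and each
internal node three times. Cut this sequence of nodes into intervals of lengths
between $m$ and $2m$. A \textbf{block} is the set of leaves of such an interval,
when it is non-empty. So a block $B$ consists of at most $2m$ consecutive
leaves. Let $d_B$ be the depth of its first leaf, and call $B$ \textbf{shallow}
if $d_B\le D$. The \textbf{span} of a set of leaves is the union of their paths
to the root. A node \textbf{hangs} from the span if its parent is in the span
but it is not.

\begin{lem}\label{lem:blocks}
(a) The number $r_B$ of nodes hanging from the span of a block $B$ satisfies
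$|r_B-d_B|\le2m$. The subtree of each of them lies entirely to the left or
entirely to the right of $B$, and at most $\log_2n$ lie to the right.

(b) We have
\[
\sum_{B\text{ shallow}}|B|\,w(d_B)\ge(1-o(1))V_k(t),\qquad
\sum_{B\text{ shallow}}w(d_B)\le\frac{5V_k(t)}m.
\]
\end{lem}

\begin{proof}
(a) Let $U$ be the set of internal nodes of the span. Then $r_B=|U|+1-|B|$. A
node of $U$ that is not an ancestor of the first leaf of $B$ is visited during
the interval defining $B$. So $d_B\le|U|\le d_B+2m$, which gives the bound on
$r_B$. The leaves of a hanging subtree are consecutive and avoid $B$, so they
all lie on one side of it. If they lie to the right, then the path to the last
leaf of $B$ takes a left step at the parent of that subtree.

(b) All nodes of an interval have depth within $2m$ of $d_B$. The leaves outside
shallow blocks have total weight at most $nw(D-2m)=o(1)$, so the first bound
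follows from~\eqref{eq:w}. For the second, map each internal node $u$ to the
leftmost leaf of its right subtree. This map is injective and increases the
depth by at most $1+\log_2n$. Hence the sum of $w(|u|)$ over the internal nodes
of depth at most $2D$ is at most $(1+o(1))V_k(t)$. The corresponding sum over
the terms of the contour walk is then at most $(4+o(1))V_k(t)$. The interval of
a shallow block $B$ contributes at least $(1-o(1))m\,w(d_B)$ to it.
\end{proof}

\subsection{Reading a block from the function}

\begin{lem}\label{lem:readonce}
Fix a consistent set $\rho$ with $|\rho|\le k^{2/3}$, a tree with $b\le2m$
leaves, and its connectives. Let $\Lambda$ be a uniform labelling of its leaves,
and let $g$ be the restriction of the resulting function to the inputs
satisfying $\rho$. Then $I(g;\Lambda)\ge(1-\delta-o(1))\,b\log k$.
\end{lem}

\begin{proof}
With probability $1-O((m^2+mk^{2/3})/k)=1-o(1)$, the labels involve $b$ distinct
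variables, none of which occurs in $\rho$. In that case, these are exactly the
variables on which $g$ depends. This leaves at most $(2b)^b$ possibilities for
$\Lambda$. Thus
\[
H(\Lambda\mid g)\le\log2+b\log(4m)+o(1)\,b\log(2k),
\]
whereas $H(\Lambda)=b\log(2k)$.
\end{proof}

\begin{prop}\label{prop:entropy}
Uniformly over trees $t$ with at most $n$ leaves,
$H(\of[\hat t])\ge(1-o(1))V_k(t)\log k$.
\end{prop}

\begin{proof}
Write $f=\of[\hat t]$. It suffices to obtain the factor $1-\delta-o(1)$ for each
fixed $\delta$. If $\|t\|<m$, condition on the connectives and apply
Lemma~\ref{lem:readonce} with $\rho=\varnothing$. Suppose now that $\|t\|\ge m$.

Let $\Lambda_B$ be the labels of a block $B$. Let $C_B$ consist of all the
connectives of $\hat t$ and all the labels to the left of $B$. By the chain rule
for mutual information,
\begin{equation}\label{eq:chain}
H(f)\ge H(f\mid\text{connectives})=\sum_BI(f;\Lambda_B\mid C_B).
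\end{equation}

Fix a shallow block $B$. Apply Proposition~\ref{prop:sat} to the trees $\tau_y$,
where $y$ hangs from the span of $B$, and let $J$ index those to the right of
$B$. This is allowed by Lemma~\ref{lem:blocks}(a). If a pair $(\sigma,\rho)$ as
in that proposition exists, choose one by a fixed rule and define the
\emph{advice} to be $A=\sigma$. Otherwise set $A=\dagger$. Then
\[
p:=\bbP(A\ne\dagger)\ge(1-o(1))\,w(d_B).
\]
In particular $\log(1/p)=O(\log^2k)$, and so
\begin{equation}\label{eq:advice}
H(A)\le p\log(e/p)+p\,K\log^2k\cdot\log(2k+1)\le p\,k^{o(1)}.
\end{equation}
The pair $(C_B,A)$ depends only on the connectives and on labels outside $B$. It
is therefore independent of $\Lambda_B$.

Condition on a value of $(C_B,A)$ with $A\ne\dagger$. Let $\rho'$ be the first
consistent set, in a fixed order, that contains $A$, has size at most $k^{2/3}$,
and implies all the hanging trees $\tau_y$ to the left of $B$. Such a set
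exists, because $\rho$ is one. It is determined by $(C_B,A)$. Since it contains
$A$, it also implies the hanging trees to the right of $B$.

On inputs satisfying $\rho'$, every hanging subtree is thus neutral. There $f$
agrees with the formula obtained by deleting these subtrees and contracting
their parents. This formula has leaf set $B$, its connectives are known, and its
labels $\Lambda_B$ are still uniform. By Lemma~\ref{lem:readonce},
\[
I(f;\Lambda_B\mid C_B,A)\ge p\,(1-\delta-o(1))\,|B|\log k.
\]
Removing $A$ from the conditioning lowers the mutual information by at most
$H(A)$. As mutual information is non-negative, \eqref{eq:advice} gives
\[
I(f;\Lambda_B\mid C_B)\ge p\,\big[(1-\delta-o(1))|B|\log k-k^{o(1)}\big]^+,
\]
where $p$ may now be replaced by its lower bound $(1-o(1))w(d_B)$. Sum over the
shallow blocks, using~\eqref{eq:chain} and Lemma~\ref{lem:blocks}(b):
\[
H(f)\ge(1-\delta-o(1))V_k(t)\log k-k^{o(1)}V_k(t)/m.
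\]
Since $m\ge k^\delta$, the last term is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the counting argument of~\cite{RS}. There are at most $(16k)^\ell$
labelled trees with $\ell$ leaves, so $\sum_g(32k)^{-L(g)}\le3$, the sum being
over all Boolean functions $g$. For any random function $f$ with law $P$, it
follows that
\begin{equation}\label{eq:Delta}
\Delta:=-\log P(f)-L(f)\log(32k)\quad\text{satisfies}\quad
\E\Delta^+\le\E e^\Delta\le3.
\end{equation}
Hence $H(f)\le\log(32k)\,\E L(f)+3$. Now take $n=\max(k,\|t_k\|)$.
Proposition~\ref{prop:entropy}, Lemma~\ref{lem:trim} and
Proposition~\ref{prop:upper} give
\[
(1-o(1))V_k(t_k)\le\frac{H(f)-3}{\log(32k)}\le\E L(f)\le\E N(\hat t_k)
\le(1+o(1))V_k(t_k).\qedhere
\]
\end{proof}

\section{Random infinite trees: proof of Theorem~\ref{thm:random}}\label{sec:random}

\begin{lem}\label{lem:thin}
If $t$ is thin, then almost surely a finite part of $\hat t$ determines the
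value of the root on every input. This defines $\of[\hat t]$. It can be coupled
with the function computed by a random labelling of $t^h$ so that the two differ
with probability at most $2^{k-h}i_h(t)$.
\end{lem}

\begin{proof}
Fix an input, give the value ``unknown'' to the internal nodes at depth $h$, and
evaluate upwards. A $\land$-node is $\False$ if one of its children is $\False$,
$\True$ if both are $\True$, and unknown otherwise. The rule for $\lor$ is dual.
By duality, each node is $\True$ and $\False$ with equal probabilities. So if
the children of a node are unknown with probabilities $u_1,u_2$, the node itself
is unknown with probability
\[
\tfrac14(1+u_1)(1+u_2)-\tfrac14(1-u_1)(1-u_2)=\tfrac12(u_1+u_2).
\]
Hence the root is unknown with probability exactly $2^{-h}i_h(t)$. When it is
known, its value does not depend on what replaces the unknown nodes. A union
bound over the $2^k$ inputs completes the proof.
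\end{proof}

The bound depends only on $t^{h+1}$. So if finite random trees converge locally
in distribution to a thin tree $T$, the laws they induce converge to the law of
$\of[\hat T]$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $t=T^{3k}$ and $f'=\of[\hat t]$. By Lemma~\ref{lem:thin},
$\bbP(f\ne f')\le2^{-2k}\E\|t\|=2^{-2k+o(k)}$. There are $2^{2^k}$ functions,
each of complexity at most $k2^k$. Hence $\E|L(f)-L(f')|=o(1)$ and, by Fano's
inequality, $|H(f)-H(f')|=o(1)$. Kraft's inequality gives
\begin{equation}\label{eq:deep}
|V_k(T)-V_k(t)|\le\sup_{d\ge3k}2^dw(d)\le(2e^{-3/4})^{3k}=o(1).
\end{equation}

Take $n=k\,\E[\|t\|^2]$, so that $\log n=o(\log^2k)$ and
$\E[\|t\|;\|t\|>n]\le1/k$. The variables $L(f')$, $N(\hat t)$ and $V_k(t)$ are
at most $\|t\|$. On $\{\|t\|\le n\}$, the estimates of Theorem~\ref{thm:main}
hold uniformly, conditionally on $t$. Averaging them, and using
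$H(f')\ge H(f'\mid t)$, we get
\begin{equation}\label{eq:annealed}
\E L(f)\sim\E V_k(T),\qquad\E|N(\hat t)-L(f)|=o(\E L(f)),\qquad
H(f)\ge(1-o(1))\log k\;\E L(f).
\end{equation}
With $\Delta$ as in~\eqref{eq:Delta},
\[
\E|\Delta|=2\,\E\Delta^+-\E\Delta\le6+\log(32k)\,\E L(f)-H(f)
\le o(\log k\;\E L(f)).
\]
This proves the second assertion, and also that $H(f)\sim\log k\;\E L(f)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The alpha model (proof of Theorem~\ref{thm:ford})}\label{sec:ford}

Let $\theta=1/\alpha-1$ and $\iota_d(j)=\E\,i_d(T^\alpha_j)$. For $d\ge1$, a
binary tree has $2i_{d-1}-i_d$ leaves at depth $d$. The total weight of
$T_j^\alpha$ is $j-\alpha$. An insertion above $u$ creates an internal node at
depth $|u|$ and moves the subtree of $u$ one level down. So a given internal
node at depth $d$ moves down with probability $\alpha(d+1)/(j-\alpha)$. For
$d\ge1$ and $j\ge2$, with the right-hand sides evaluated at $j$,
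\begin{align}
(j-\alpha)\big(\iota_d(j+1)-\iota_d(j)\big)
&=\alpha d\,\iota_{d-1}-\alpha(d+1)\iota_d+\alpha\iota_d
 +(1-\alpha)(2\iota_{d-1}-\iota_d)\notag\\
&=\alpha\big[(d+2\theta)\iota_{d-1}-(d+\theta)\iota_d\big].\label{eq:profile}
\end{align}
By local convergence, $\iota_d(j)\to\iota_d(\infty):=\E\,i_d(T^\alpha)$. The
right-hand side of~\eqref{eq:profile} therefore converges, and its limit must be
zero because $\sum_j1/j$ diverges. Since $\iota_0(\infty)=1$,
\[
\iota_d(\infty)=\prod_{l=1}^d\frac{l+2\theta}{l+\theta}
\sim\frac{\Gamma(1+\theta)}{\Gamma(1+2\theta)}\,d^\theta.
\]
In particular $T^\alpha$ is almost surely thin. The mean number of leaves at
depth $d$ has the same asymptotics, and so
\[
\E V_k(T^\alpha)\sim\frac{\Gamma(1+\theta)}{\Gamma(1+2\theta)}
\int_0^\infty x^\theta e^{-x^2/(4k)}dx
=\frac{\Gamma(1+\theta)\,\Gamma(\frac{1+\theta}2)}{2\,\Gamma(1+2\theta)}\,
(4k)^{(1+\theta)/2}.
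\]
This is the expression in Theorem~\ref{thm:ford}.

It remains to check the moment hypothesis of Theorem~\ref{thm:random}. First,
$\iota_d(j)\le\iota_d(\infty)$ for all $d$, by induction on $j$. Indeed, for
$d\le j-1$, \eqref{eq:profile} expresses $\iota_d(j+1)$ as a combination of
$\iota_{d-1}(j)$ and $\iota_d(j)$ with non-negative coefficients, and the
sequence $\iota_d(\infty)$ is a fixed point. For $d\ge j$ we have
$\iota_d(j+1)=0$.

Let $S=\|(T_j^\alpha)^h\|-1$ be the number of internal nodes of depth less than
$h$. For all $j$, we have $\E S\le s_h:=\sum_{d<h}\iota_d(\infty)=O(h^{1/\alpha})$.
Ford's trees have the Markov branching property~\cite{Ford}: given their sizes,
the two subtrees of an internal node are independent alpha trees. Count ordered
pairs of these $S$ nodes, grouping the incomparable pairs by their last common
ancestor. This gives $\E S^2\le2hs_h+2s_h^3$. Letting $j\to\infty$ with $h=3k$
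shows that $\E[\|(T^\alpha)^{3k}\|^2]=k^{O(1)}$.\qed

\subsection{The Catalan model (proof of Theorem~\ref{thm:catalan})}

Here $T=T^{1/2}$ is Kesten's tree~\cite{Kesten} (see
also~\cite[Section~3.3.1]{BM}). It has an infinite spine. The other child of
each spine node is the root of an independent Galton--Watson tree, in which a
node has zero or two children with equal probabilities. By
Section~\ref{sec:ford}, $T$ has on average $d/2$ leaves at depth $d$, and
$\E L(f)\sim k$. By Section~\ref{sec:random}, $H(f)\sim k\log k$. Since $M>0$
almost surely, the last assertion of Theorem~\ref{thm:catalan} will follow from
Theorem~\ref{thm:random} and the limit law, which we now prove.

We compare trimming with a percolation, in which the edge above each node $u$ is
kept independently with probability $p_{|u|}$, where $p_d=e^{-d/(2k)}$.

\begin{lem}\label{lem:perco}
Fix $r\ge1$ and $a>0$. Let $v_1,\dots,v_r$ be leaves of depth at most $a\sqrt k$
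in a tree with at most $n$ leaves, and let $\mathcal S$ be their span. Then,
uniformly,
\[
\bbP(v_1,\dots,v_r\text{ all survive})=\prod_{u\in\mathcal S}p_{|u|}+o(1).
\]
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of pairs of leaves lying in a common $\Gamma(v_i)$,
and let $\gamma=|\bigcup_i\Gamma(v_i)|$. By~\eqref{eq:Z} and~\eqref{eq:Gamma},
$\E\gamma=O(\sqrt k)$. Condition on the connectives. All the $v_i$ survive
exactly when no pair of $\mathcal P$ has opposite constraints. Each pair does so
with probability $1/(2k)$. These events are pairwise independent, and each is
independent of the family of those involving only other leaves. The Chen--Stein
bound~\cite[Theorem~1]{AGG} shows that none occurs with probability
$\exp(-|\mathcal P|/(2k))+O(\gamma^3/k^2)$. So it suffices to prove that
$|\mathcal P|=\sum_{u\in\mathcal S}|u|+o(k)$ in probability.

Call exceptional the $v_i$, and also the forced leaves of $\tau_y$ for the at
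most $2r$ nodes $y\in\mathcal S$ whose sibling is in $\mathcal S$. Their mean
number is at most $3r$, so they belong to $O(\sqrt k)$ pairs of $\mathcal P$, in
probability. For $y$ hanging from $\mathcal S$, let $Z_y$ be the number of
forced leaves of $\tau_y$. By~\eqref{eq:Gamma}, up to the exceptional pairs,
$|\mathcal P|$ equals
\[
\sum_y\binom{Z_y}2+\sum_{\{y,y'\}}Z_yZ_{y'},
\]
where the second sum is over pairs of hanging nodes with comparable parents. The
first sum has mean $O(K\sqrt k)$. The $Z_y$ are independent, so the second has
variance $O(K^2k^{3/2})=o(k^2)$. Its mean is its number of terms. The span has
$\sum_{u\in\mathcal S}|u|$ pairs of distinct comparable nodes, and all but at
most $2r$ of its nodes have a hanging child. The mean is therefore
$\sum_{u\in\mathcal S}|u|+O(\sqrt k)$.
\end{proof}

Let $N^*$ be the number of leaves of $T$ connected to the root in the
percolation.

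\begin{lem}\label{lem:compare}
For every $\lambda>0$, $\E e^{-\lambda L(f)/k}-\E e^{-\lambda N^*/k}\to0$.
\end{lem}

\begin{proof}
Let $t=T^{3k}$ and $n$ be as in Section~\ref{sec:random}.
By~\eqref{eq:annealed}, we may replace $L(f)$ by $N=N(\hat t)$. We may also
restrict to the event $\{\|t\|\le n\}$, whose probability tends to one. Let
$N_a$ and $N_a^*$ count only the leaves of depth at most $a\sqrt k$. By
Proposition~\ref{prop:upper}, by~\eqref{eq:deep}, and since
$p_1\cdots p_d\le w(d)$, both $N-N_a$ and $N^*-N_a^*$ have mean at most
\[
(1+o(1))\sum_{d>a\sqrt k}\frac d2\,w(d)+o(1)=(e^{-a^2/4}+o(1))\,k.
\]
With probability $1-O(a^2/b)$, the tree $T$ has at most $bk$ leaves of depth at
most $a\sqrt k$. Given such a tree, $N_a/k$ and $N_a^*/k$ lie in $[0,b]$. By
Lemma~\ref{lem:perco}, their moments of any fixed order differ by $o(1)$,
uniformly in the tree. Approximate $e^{-\lambda x}$ by polynomials on $[0,b]$,
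and let $k$, then $b$, then $a$ tend to infinity.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:catalan}.

\begin{lem}
For every $\lambda>0$, $\E e^{-\lambda N^*/k}\to\E e^{-\lambda M}$.
\end{lem}

\begin{proof}
Put $z=e^{-\lambda/k}$, $\mu=\lambda/2$ and $\eps=(2k)^{-1/2}$. Consider one of
the Galton--Watson trees, rooted at depth $d$. Let $1-y_d$ be the generating
function, at $z$, of the number of leaves connected to its root. Then
\begin{equation}\label{eq:rec}
y_d=\tfrac12(1-z)+p_{d+1}y_{d+1}-\tfrac12(p_{d+1}y_{d+1})^2.
\end{equation}
The total number of leaves has generating function $1-\sqrt{1-z}$, so
$0\le y_d\le\eps\sqrt{2\lambda}$.

For $x\ge0$, define
\[
\psi(x)=\int_0^\infty s^{\mu-1}e^{-xs-s^2/2}\,ds,\qquad\phi=-\psi'/\psi.
\]
Integration by parts gives $\psi''=x\psi'+\mu\psi$, and hence
$\phi'=\phi^2+x\phi-\mu$. The function $\psi$ is decreasing and log-convex, so
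$0\le\phi\le\phi(0)$. Fix $a>0$. A Taylor expansion shows that
$\tilde y_d=2\eps\phi(\eps d)$ satisfies~\eqref{eq:rec} up to an error
$O_a(\eps^3)$, for $d\le a/\eps$. The map $y\mapsto py-(py)^2/2$ is
$p$-Lipschitz on $[0,1]$ when $0\le p\le1$. Iterating~\eqref{eq:rec} from
$\lfloor a/\eps\rfloor$ down to $d$ thus gives
\[
|y_d-\tilde y_d|/\eps\le C\exp\big(-(a^2-(\eps d)^2)/2\big)+O_a(\eps),
\]
where $C$ depends only on $\lambda$. Let $k\to\infty$ and then $a\to\infty$. We
obtain $y_d=2\eps\phi(\eps d)+o(\eps)$, uniformly for bounded $\eps d$.

Let $J$ be the depth of the last spine node connected to the root. Since
$\bbP(J\ge j)=p_1\cdots p_j$, the variable $\eps J$ converges in distribution to
$R$, where $\bbP(R>x)=e^{-x^2/2}$. Therefore
\begin{equation}\label{eq:laplace}
\E z^{N^*}=\E\prod_{d=1}^{J+1}(1-p_dy_d)\longrightarrow
\E\exp\Big(-2\int_0^R\phi\Big)=\E\bigg[\Big(\frac{\psi(R)}{\psi(0)}\Big)^2\bigg].
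\end{equation}

To identify the limit, let $\beta$ be a standard Brownian motion and $x>0$. The
Ornstein--Uhlenbeck process $U_s=e^{-s}(x+\beta_{e^{2s}-1})$ has generator
$g\mapsto g''(y)-yg'(y)$. So $e^{-\mu s}\psi(U_s)$, stopped at the hitting time
$S$ of zero, is a bounded martingale. It follows that
$\psi(x)/\psi(0)=\E e^{-\mu S}$. The hitting time of $-x$ by $\beta$ has the law
of $x^2/\xi_1^2$, so $S$ has the law of $\frac12\log(1+x^2/\xi_1^2)$. Finally,
$R^2$ has the law of $\xi_3^2+\xi_4^2$. As $\mu=\lambda/2$, the right-hand side
of~\eqref{eq:laplace} equals $\E e^{-\lambda M}$.
\end{proof}

\end{document}
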